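\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{parrafo}[theorem]{{\!}}
\numberwithin{equation}{theorem}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kb}{\overline{k}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\pp}[1]{\langle #1\rangle}
\newcommand{\Tay}{\operatorname{Tay}}

\title[Additive approximate roots]{Additive approximate roots and wild decomposition of polynomials in softly linear time.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{68W30, 12E05, 11T06}
\keywords{Functional decomposition. Approximate roots. Artin--Schreier equations.}

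\begin{document}

\begin{abstract}
We show that a polynomial of degree $n$ over $\F_q$ can be written as a composition of indecomposable polynomials with an expected number of $(n+\log q)(\log n)^{O(1)}$ field operations, with no restriction on the characteristic. Over any perfect field of positive characteristic, decomposability over the algebraic closure can be tested in randomized softly linear time.
\end{abstract}

\maketitle
\tableofcontents

\part*{Introduction.}

A polynomial $f$ of degree $n$ is decomposable if $f=g\circ h$ with $g$ and $h$ of degree at least two. Take all three to be monic, and suppose that the characteristic $p$ does not divide $r=\deg g$. This is the \emph{tame case}. A Tschirnhausen transformation of $g$ then shows that $h$ is, up to an additive constant, the polynomial part of $f^{1/r}$, an approximate root in the sense of Abhyankar and Moh \cite{AM} (see \cite{Bo}). This fact underlies the algorithm of Kozen and Landau \cite{KL}, and that of von zur Gathen \cite{G1}, which finds $h$ from $f$ and $r$ in softly linear time. In the \emph{wild case}, where $p$ divides $r$, the approximate root is not available. The polynomial $h$ need not be defined over the ground field, and the number of choices for it can be superpolynomial in $n$ (\cite{Gi1}). This case has been much more expensive than the tame one ever since the two were treated separately in \cite{G1} and \cite{G2}.

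We prove here that a complete decomposition can be found in softly linear time in the wild case too. For every $f\in\F_q[x]$ of degree $n$, a Las Vegas algorithm writes $f$ as a composition of indecomposable polynomials with an expected number of
$$(n+\log q)\,(\log n)^{O(1)}$$
operations in $\F_q$ (Theorem \ref{main}). The extraction of a $p$-th root counts as an operation; see Remark \ref{bits} for the bit complexity. Over an arbitrary perfect field we test decomposability over the algebraic closure in softly linear time, and we reduce decomposition over the field itself to univariate factorization (Theorem \ref{perfect}).

The substitute for approximate roots comes from Artin--Schreier equations at infinity. We attach to $f$ at most $\log_2n$ groups of polynomials, each of dimension $O(\log n)$ over $\F_p$. For every decomposition $f=g\circ h$, one of these groups contains a nonconstant polynomial in $h$ of degree less than $n$ (Theorem \ref{roots}). The groups are too large to be searched, but the unknown element can be eliminated with a Moore determinant.

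In Section 1 we fix the notation and recall the tame case. In Section 2 we locate the exponents that can occur in the Artin--Schreier equations. Section 3 contains the semilinear algebra that we need, and in Section 4 the groups are defined and computed. Elimination is carried out in Section 5, and the main theorem is proved in Section 6.

Several algorithms for the wild case are known. The method of Barton and Zippel \cite{BZ} takes exponential time. Von zur Gathen \cite{G2} solves part of the problem in polynomial time, Giesbrecht \cite{Gi1}, \cite{Gi2} treats additive polynomials, and \cite{BGZ} recognizes the polynomials of degree $p^2$ with more than one decomposition. A polynomial-time algorithm for all inputs was proposed by Zippel \cite{Zi} and worked out by Blankertz \cite{Bl}. The best general bound that we know is that of Allem, Capaverde, van Hoeij and Szutkoski \cite{ACHS}. It is $mn^2(\log n)^{O(1)}$ operations plus the cost of factoring $f(x)-f(t)$, where $m\leq n$ is the number of irreducible factors. All these general methods begin with that factorization, whose output alone can have about $n^2$ terms. We know of no earlier subquadratic bound, even for deciding decomposability. On the other hand, \cite{Bl} and \cite{ACHS} list all decompositions with $h$ indecomposable. We compute one complete decomposition, and we do not treat the problem in which the degrees of the components are prescribed.

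\section{Right components and series at infinity.}

\begin{parrafo}\label{setup}
Throughout, $k$ is a perfect field of characteristic $p>0$, with algebraic closure $\kb$. Except in Theorem \ref{main}, $f\in k[x]$ is monic of degree $n\geq 2$, and $f'\neq0$. A \emph{decomposition} is an equality $f=g\circ h$ of polynomials with $2\leq\deg h<n$, and $h$ is then a \emph{right component}. We always take $g$ and $h$ monic, with $h(0)=0$. Note that $g'\neq 0$. A right component $h\in k[x]$ gives a decomposition over $k$.

An \emph{operation} is an arithmetic operation or an equality test in $k$, the extraction of a $p$-th root in $k$, or the choice of a random element. We write $\tilde O(n)$ for $O(n(\log n)^{O(1)})$, with absolute constants. For polynomials of degree $O(n)$ the following cost $\tilde O(n)$ operations: products, divisions, gcds, modular inverses, simultaneous reduction modulo polynomials of total degree $O(n)$, and $h$-adic expansions (\cite{GG}, Chapters 8--11). The last of these tests whether a given $h$ is a right component, and returns $g$ if it is.
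\end{parrafo}

\begin{parrafo}
Let $\cP$ be the space of polynomials in $\kb[x]$ of degree less than $n$ with zero constant term, and let $u\in\cP$ be nonzero. By the polynomial form of L\"uroth's theorem (\cite{Sch}, Chapter 1), there is a unique monic polynomial $h_u$ with
$$h_u(0)=0,\qquad \kb(u,f)=\kb(h_u),\qquad u,f\in\kb[h_u].$$
It lies in $k[x]$ if $u$ does. Since $\deg h_u\leq\deg u<n$, it is a right component of $f$ as soon as $\deg h_u\geq2$. We call $\alpha\in\kb$ \emph{good} for $u$ if
\begin{equation}\label{good}
\gcd\big(f-f(\alpha),\,u-u(\alpha)\big)=h_u-h_u(\alpha).
\end{equation}
\end{parrafo}

\begin{lemma}\label{fewbad}
All but at most $n^2$ elements of $\kb$ are good for $u$.
\end{lemma}

\begin{proof}
Set $h=h_u$ and write $f(x)-f(t)=(h(x)-h(t))\,Q(x,t)$. The roots of $f(x)-f(t)$ over $\kb(t)$ are simple, and they are the images of $t$ under the $\kb(f(t))$-embeddings of $\kb(t)$. A root $x$ with $u(x)=u(t)$ corresponds to an embedding that fixes $\kb(u(t),f(t))$. It therefore satisfies $h(x)=h(t)$, and is not a root of $Q$. So the resultant in $x$ of $Q$ and $u(x)-u(t)$ is a nonzero polynomial in $t$, of degree less than $n^2$. If $\alpha$ is not one of its roots, then $Q(x,\alpha)$ is prime to $u-u(\alpha)$. As $h-h(\alpha)$ divides $u-u(\alpha)$, we get (\ref{good}).
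\end{proof}

\begin{parrafo}\label{series}
Let $R=\Z_{(p)}$ be the ring of rational numbers with denominator prime to $p$. Multiplication by $p$ is bijective on $R/\Z$. For $0\neq\nu\in R$, let $\pp{\nu}$ be the largest power of $p$ that divides $\nu$ in $R$. We work in the field
$$\Omega=\bigcup_{p\nmid e}\kb((x^{-1/e})).$$
The \emph{degree} of $\xi=\sum c_\nu x^\nu\in\Omega$ is its largest exponent. We write $\xi_+$, $\xi_{\geq0}$ and $\xi_-$ for the sums of the terms with positive, nonnegative and negative exponent.

Let $h$ be a monic polynomial of degree $s\geq1$. For $\nu\in R$ we define $h^\nu=x^{s\nu}(h/x^s)^\nu$ by the binomial series. Its exponents lie in $s\nu+\Z$. The substitution $x^\nu\mapsto h^\nu$ is an embedding $\xi\mapsto\xi\circ h$ of $\Omega$ into itself. It multiplies degrees by $s$, and we denote its image by $\Omega_h$. If $f=g\circ h$, then $f^\nu=g^\nu\circ h$. The field $\kb((x^{-1/e}))$ has degree $s$ over $\kb((h^{-1/e}))$ for every $e$ prime to $p$, so that
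\begin{equation}\label{degree}
[\Omega:\Omega_h]\leq s.
\end{equation}
If $h(0)=0$, then
\begin{equation}\label{pluspart}
(\xi\circ h)_+=\xi_+\circ h\in\kb[h]\qquad\text{for all }\xi\in\kb((1/x)).
\end{equation}

Now let $f=g\circ h$ be a decomposition, and let $\ell\neq p$ be a prime dividing $\deg g$. Taking $\xi=g^{1/\ell}$, we see that the approximate root $(f^{1/\ell})_+$ is a nonzero element of $\cP\cap\kb[h]$. We need elements with this property when $\deg g$ is a power of $p$.
\end{parrafo}

\section{Artin--Schreier equations and the Taylor morphism.}

\begin{parrafo}
Set $\wp(z)=z^p-z$. A \emph{reduced sum} is a finite sum $w=\sum c_\gamma f^\gamma$, where $c_\gamma\in\kb$ and each $\gamma$ is a positive unit of $R$. If $w\neq0$, its \emph{top exponent} is the largest $\gamma$ with $c_\gamma\neq0$. We denote by $W_f$ the $\F_p$-space of reduced sums that belong to $\wp(\Omega)$.
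\end{parrafo}

\begin{lemma}\label{AS}
1) $W_f$ has at most $n$ elements.

2) If $p$ divides $n$, then $W_f\neq0$.

3) Suppose that $n$ is a power of $p$, and let $j$ be the top exponent of a nonzero element of $W_f$. Then $(p^d-1)j\in\Z$ for some $d\geq1$ with $p^d\leq n$.
\end{lemma}

\begin{proof}
1) The degree of a nonzero reduced sum is positive and does not lie in $pnR$. If an element of $\wp(\Omega_f)$ has positive degree, that degree does lie in $pnR$. So $W_f$ embeds in $\Omega_f/\wp(\Omega_f)$. By Artin--Schreier theory, a finite subgroup of $W_f$ gives a subextension of $\Omega/\Omega_f$ whose degree is the order of the subgroup. Now use (\ref{degree}).

2) The field $\Omega_f$ is the maximal tamely ramified extension of $\kb((1/f))$, so its finite Galois extensions have $p$-power degree (\cite{Se}, IV, \S2). The element $x$ is separable over $\Omega_f$ because $f'\neq0$. It is not in $\Omega_f$, where all degrees lie in $pR$. In a finite $p$-group every proper subgroup lies in a normal subgroup of index $p$. Hence $\Omega_f(x)$ contains a cyclic extension of $\Omega_f$ of degree $p$, and there is $z\in\Omega\setminus\Omega_f$ with $w=\wp(z)\in\Omega_f$.

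We may change $w$ by elements of $\wp(\Omega_f)$. This group contains the constants, and every $\eta\in\Omega_f$ of negative degree, since $\eta=\wp(-\sum_{i\geq0}\eta^{p^i})$. It also contains $cf^{p\gamma}-c^{1/p}f^\gamma$. In this way $w$ becomes a reduced sum, which is nonzero because $z\notin\Omega_f$.

3) A character $\chi:R/\Z\to\kb^\times$ defines an automorphism $x^\nu\mapsto\chi(\nu)x^\nu$ of $\Omega$. It multiplies $f^\gamma$ by $\chi(\gamma)^n$, so it preserves $W_f$. Let $e$ be the denominator of $j$. Since $n$ is a power of $p$, the value $\chi(j)^n$ runs through all $e$-th roots of unity. These generate a field $\F_{p^d}$, where $e$ divides $p^d-1$. The coefficients of $f^j$ in the elements of $W_f$ thus form a nonzero vector space over $\F_{p^d}$, and $p^d\leq n$ by 1).
\end{proof}

\begin{parrafo}\label{polygon}
For a nonconstant series $\xi=\sum c_\nu x^\nu\in\Omega$ and a real number $\lambda>0$, set
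$$\delta_\xi(\lambda)=\max\{\nu-\pp{\nu}\lambda\ :\ \nu\neq0,\ c_\nu\neq0\}.$$
Locally in $\lambda$ this is a maximum of finitely many affine functions. So $\delta_\xi$ is convex, piecewise affine and strictly decreasing, and it tends to $-\infty$. A \emph{corner} is a point at which its slope changes. We have $\delta_{\xi^p}=p\,\delta_\xi$, and $\delta_{\xi\pm\eta}(\lambda)=\max(\delta_\xi(\lambda),\delta_\eta(\lambda))$ whenever these two values differ.

The function $\delta_f$ encodes the ramification polygon of $f$ at infinity (compare \cite{GP}). The next proposition is a form of the classical transitivity of Herbrand's function. We prove it directly, by assembling the higher differential operators into a Taylor morphism (as in \cite{Vi}, Section 3).
\end{parrafo}

\begin{proposition}\label{corner}
Let $j$ be the top exponent of a nonzero element $w\in W_f$. Then $j=1-\delta_f(\lambda_0)/n$ for some corner $\lambda_0$ of $\delta_f$.
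\end{proposition}

\begin{proof}
Consider the ring homomorphism
$$\Tay:\Omega\to\Omega[[T]],\qquad \sum c_\nu x^\nu\mapsto\sum c_\nu x^\nu(1+T)^\nu.$$
Fix $\lambda$, give $x^\nu T^i$ the weight $\nu-i\lambda$, and define the weight of a series as the largest weight of its terms. Since $(1+T)^\nu-1$ has order $\pp{\nu}$ in $T$, the weight of $\Tay(\xi)-\xi$ is $\delta_\xi(\lambda)$.

Write $\Tay(f)=f\cdot(1+\varepsilon)$, so that $\varepsilon$ has weight $\delta_f(\lambda)-n<0$. Let $\gamma$ be a unit of $R$, with denominator $e$. Then $\Tay(f^\gamma)=f^\gamma(1+\varepsilon)^\gamma$, because both sides have the same $e$-th power and agree at $T=0$. As $\gamma\neq0$ in $\F_p$, the series $(1+\varepsilon)^\gamma-1=\gamma\varepsilon+\binom{\gamma}{2}\varepsilon^2+\cdots$ has the same weight as $\varepsilon$. Hence $\delta_{f^\gamma}=n(\gamma-1)+\delta_f$. These values are distinct for distinct $\gamma$, and therefore
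\begin{equation}\label{dw}
\delta_w=n(j-1)+\delta_f.
\end{equation}

Now write $w=z^p-z$. Since $\deg z>0$, the function $\delta_z$ is positive near $0$, and it has a unique zero $\lambda_0$. By \ref{polygon}, $\delta_w=p\,\delta_z$ to the left of $\lambda_0$, and $\delta_w=\delta_z$ to the right. If $a\leq a'<0$ are the left and right slopes of $\delta_z$ at $\lambda_0$, those of $\delta_w$ are $pa<a'$. So $\lambda_0$ is a corner of $\delta_w$, and $\delta_w(\lambda_0)=0$ by continuity. The claim follows from (\ref{dw}).
\end{proof}

\begin{definition}\label{defJ}
Let $J_f$ be the set of numbers $j=1-\delta_f(\lambda)/n$, with $\lambda$ a corner of $\delta_f$, such that $j$ is a unit of $R$ and $(p^d-1)j\in\Z$ for some $d\geq1$ with $p^d\leq n$.
\end{definition}

\begin{lemma}\label{sizeJ}
If $\pp{n}=p^a$, then $J_f$ has at most $a$ elements. Each of them satisfies $0<j<2$.
\end{lemma}

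\begin{proof}
Near $0$ the slope of $\delta_f$ is $-p^a$. By convexity all its slopes are among $-p^a,\dots,-p,-1$, so there are at most $a$ corners. At a corner $\lambda$ the maximum is attained by two exponents $1\leq\nu<\nu'\leq n$ with $\pp{\nu}<\pp{\nu'}$. Then $\nu'-\nu=(\pp{\nu'}-\pp{\nu})\lambda\geq\pp{\nu}\lambda$, and
$$0<n-\delta_f(\lambda)=n-\nu+\pp{\nu}\lambda\leq2(n-\nu)<2n.\qedhere$$
\end{proof}

The set $J_f$ is obtained from at most $a+1$ exponents of $f$, namely the largest one for each value of $\pp{\nu}\leq p^a$. It is empty unless $p$ divides $n$.

\section{Finite groups defined by Frobenius equations.}

\begin{parrafo}\label{lang}
For a matrix $A$, let $A^{(p)}$ be the matrix of the $p$-th powers of its entries. Given $\Phi\in GL_\rho(k)$, set
$$X(\Phi)=\{y\in\kb^\rho\ :\ y^{(p)}=\Phi y\}.$$
By Lang's theorem \cite{La} there is $P\in GL_\rho(\kb)$ with $P^{(p)}=\Phi P$. So $X(\Phi)=P\,\F_p^\rho$, and every $\F_p$-basis of $X(\Phi)$ is a $\kb$-basis of $\kb^\rho$. For a row $\mu$ of length $\rho$ with entries in a $k$-algebra, set $\sigma\mu=\mu^{(p)}\Phi$. Then
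\begin{equation}\label{sigma}
(\mu y)^p=(\sigma\mu)\,y\qquad\text{for }y\in X(\Phi).
\end{equation}

A \emph{presentation} of a finite subgroup $Y\subset\kb^L$ is a pair $(\Phi,V)$ of matrices over $k$ such that $y\mapsto Vy$ is a bijection from $X(\Phi)$ onto $Y$. Its \emph{size} is $\rho=\dim_{\F_p}Y$, which may be zero.
\end{parrafo}

\begin{lemma}\label{present}
1) Let $A$ and $A'$ be $L\times N$ matrices over $k$ such that the group $\{c\in\kb^N: Ac^{(p)}=A'c\}$ is finite. A presentation of this group can be computed with $L(N+\log p)^{O(1)}$ operations.

2) Let $\Phi\in GL_N(k)$, and let $V$ be an $L\times N$ matrix over $k$. A presentation $(\Phi',V')$ of the group $V\,X(\Phi)$ can be computed within the same bound. If $\Phi$ is an identity matrix, so is $\Phi'$.
\end{lemma}

\begin{proof}
1) By Gaussian elimination we make the rows of $(A\,|\,A')$ independent. If the rows of $A$, or those of $A'$, are dependent, some combination of the equations reads $\mu c=0$ or $\mu c^{(p)}=0$, with $\mu\neq0$. As $k$ is perfect, either one is equivalent to a nontrivial linear equation over $k$. Parametrize its solutions as $c=Cc'$ with $c'\in\kb^{N-1}$, replace $(A,A')$ by $(AC^{(p)},A'C)$, and repeat.

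After at most $N$ steps both matrices have independent rows. There cannot be fewer equations than unknowns, since the set of solutions is finite and nonempty. So both matrices are invertible. We take $\Phi=A^{-1}A'$, and for $V$ the product of the matrices $C$.

2) Compute the smallest $\sigma$-stable $k$-space of rows that contains the rows of $V$. Let $C$ be the matrix whose rows form its reduced echelon basis, and let $\rho$ be its rank. Then $V=V'C$ and $C^{(p)}\Phi=\Phi'C$ for unique $V'$ and $\Phi'$. The matrix $\Phi'$ is invertible, because $C^{(p)}\Phi$ has rank $\rho$.

The matrix $C$ maps $X(\Phi)$ into $X(\Phi')$. The image spans $\kb^\rho$, so it is all of $X(\Phi')$. Suppose that $y\in X(\Phi)$ and $Vy=0$. By (\ref{sigma}), the rows $\mu$ with $\mu y=0$ form a $\sigma$-stable space, whence $Cy=0$. So $V'$ is injective on $X(\Phi')$. Finally, if $\Phi$ is an identity matrix, $C^{(p)}$ and $C$ are reduced echelon bases of the same space, so they are equal.
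\end{proof}

The elements of $Y$ are in general defined only over a large extension of $k$. Over a finite field we can avoid that extension by using the endomorphisms of $X(\Phi)$. The eigenring plays a similar role in the factorization of skew polynomials \cite{Gi2}.

\begin{lemma}\label{descent}
Let $k=\F_q$, and let $(\Phi,V)$ be a presentation of size $\rho$ of $Y\subset\kb^L$. With an expected number of $(L+\log q)(\rho+\log p)^{O(1)}$ operations one can compute a basis of an $\F_p$-subspace $Y^*\subset k^L$, of dimension at most $\rho^3$, with the following property. If $H\subset k^L$ is a $k$-subspace and $Y\cap\kb H\neq0$, then $Y^*\cap H\neq0$.
\end{lemma}

\begin{proof}
For a $\rho\times\rho$ matrix $C$ set $\tau(C)=\Phi^{-1}C^{(p)}\Phi$. Then $\tau(C)=C$ if and only if $C$ maps $X(\Phi)$ into itself. Let $\cE$ be the $\F_p$-space of such matrices with entries in $k$. It has dimension at most $\rho^2$. Define $Y^*$ as the $\F_p$-span of the columns of the matrices $VC$, for $C\in\cE$.

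Let $H$ be as in the statement. Raising coordinates to the $q$-th power makes $X(\Phi)$ a finite module over a polynomial ring in one variable over $\F_p$, and
$$X'=\{y\in X(\Phi):Vy\in\kb H\}$$
is a nonzero submodule. Over a principal ideal domain, every submodule of a module of finite length is isomorphic to a quotient of that module. So some endomorphism of $X(\Phi)$ has image $X'$. Extend it to a $\kb$-linear map $C$ of $\kb^\rho$. For $y\in X(\Phi)$ we have $C^{(q)}y^{(q)}=(Cy)^{(q)}=Cy^{(q)}$. Hence $C^{(q)}=C$, and $C\in\cE$. The matrix $VC$ is nonzero, and its columns lie in $\kb H\cap k^L=H$.

It remains to compute $\cE$. Write $q=p^\kappa$. The map $\tau^\kappa$ is $k$-linear on matrices over $k$, and we find its fixed space $\cE'$ with $\rho^{O(1)}\log q$ operations. On $\cE'$ the map $\tau$ defines a semilinear action of the Galois group of $k/\F_p$. By Galois descent $\cE'=\cE\otimes_{\F_p}k$, and $\sum_{0\leq i<\kappa}\tau^i$ maps $\cE'$ onto $\cE$. Applying this map to random elements of $\cE'$ gives uniformly distributed elements of $\cE$. They span $\cE$ over $\F_p$ exactly when they span $\cE'$ over $k$, and this happens after an expected number of $O(\rho^2)$ trials. Lemma \ref{present}, 2), applied to an identity matrix, turns the resulting generators of $Y^*$ into a basis.
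\end{proof}

\section{Additive approximate roots.}

\begin{parrafo}\label{system}
Fix $j\in J_f$. Let $b\in\{1,\dots,p-1\}$ be congruent to $j$ modulo $pR$, and set
$$\theta=\frac{j-b}{p}\in R,\qquad -1<\theta<1.$$
Let $d\geq1$ be the least integer with $(p^d-1)j\in\Z$, so that $p^d\leq n$. Since $p\theta\equiv j$ modulo $\Z$, the sequence of classes $\Theta_i=p^i\theta+\Z$ in $R/\Z$ has exact period $d$. We read the index $i$ modulo $d$.

Let $\Gamma_i$ be the set of units $\gamma$ of $R$ with $\gamma\in\Theta_i$ and $0<\gamma\leq j$. These sets are disjoint, and each has at most two elements by Lemma \ref{sizeJ}. Let $E_i\subset\Omega$ be the space of series whose exponents all lie in $n\Theta_i+\Z$. We denote by $S_j$ the additive group of all families $(z_i,w_i)_{i\in\Z/d}$ such that
\begin{equation}\label{eqS}
z_i\in E_i,\qquad w_i=\sum_{\gamma\in\Gamma_i}c_\gamma f^\gamma\quad(c_\gamma\in\kb),\qquad z_{i-1}^p-z_i=w_i.
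\end{equation}
If $z_{i-1}$ has the largest degree in the family, and this degree is positive, then $p\deg z_{i-1}=\deg w_i\leq nj$. So in every case
\begin{equation}\label{degz}
\deg z_i\leq nj/p<n\qquad\text{for all }i.
\end{equation}
It follows that $f^{-\theta}z_0$ belongs to $\kb((1/x))$ and has degree at most $nb/p<n$.
\end{parrafo}

\begin{definition}
The \emph{additive approximate roots} of $f$ with exponent $j\in J_f$ are the elements of the group
$$Y_j=\{(f^{-\theta}z_0)_+\ :\ (z_i,w_i)_i\in S_j\}\subset\cP.$$
We denote by $\cY_f$ the family formed by the nonzero groups $Y_j$, together with the groups $\F_p\cdot(f^{1/\ell})_+$ for the primes $\ell\neq p$ that divide $n$.
\end{definition}

\begin{remark}
Take $p=2$ and $f=x^4+x$. Then $J_f=\{1\}$, $\theta=0$ and $d=1$, and the system is $z^2-z=cf$. One finds $Y_1=\{c^2x^2+cx:c\in\F_4\}$. Its nonzero elements are, up to scalars, the three right components of $f$ over $\kb$.

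Take $p=3$ and $f=h^3+h^2$. Here $j=1/2$ and $\theta=-1/2$ occur, with $z_0=(h+1)^{1/2}$ and $w_0=f^{1/2}$. The corresponding root is $h^2+h$. It is a polynomial in $h$, but it is not itself a right component.
\end{remark}

\begin{theorem}\label{roots}
1) The family $\cY_f$ has at most $\log_2n$ members, and each $Y_j$ has at most $n^2$ elements.

2) For every decomposition $f=g\circ h$ over $\kb$ there is $Y\in\cY_f$ with $Y\cap\kb[h]\neq0$.

3) Presentations of all members of $\cY_f$ can be computed deterministically with $\tilde O(n)$ operations.
\end{theorem}

\begin{proof}
1) By Lemma \ref{sizeJ}, the number of members is at most the number of prime factors of $n$, counted with multiplicity. For a family in $S_j$ we have $\wp(\sum z_i)=\sum w_i$, so that $(z_i,w_i)_i\mapsto\sum w_i$ is a homomorphism $S_j\to W_f$. On its kernel all $w_i$ vanish. Then $z_i=z_0^{p^i}$ for $0\leq i<d$, and $z_0^{p^d}=z_0$. By Lemma \ref{AS}, 1), the order of $S_j$ is at most $p^dn\leq n^2$.

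2) By \ref{series} we may assume that $r=\deg g$ is a power of $p$. Apply Lemma \ref{AS} to $g$ over $\kb$. It gives $\zeta\in\Omega$ and a nonzero reduced sum with
$$\zeta^p-\zeta=\sum c_\gamma g^\gamma.$$
Its top exponent $j$ satisfies $(p^d-1)j\in\Z$ for some $d\geq1$ with $p^d\leq r$. Substituting $h$ for $x$, we see that $\sum c_\gamma f^\gamma\in W_f$. So $j\in J_f$ by Proposition \ref{corner}, and we can use the notation of \ref{system}.

Let $\zeta_i$ be the sum of the terms of $\zeta$ with exponent in $r\Theta_i+\Z$. Multiplication by $p$ and by $r$ is bijective on $R/\Z$, and the exponents of $g^\gamma$ lie in $r\gamma+\Z$. Collecting the terms of the equation with exponent in $r\Theta_i+\Z$, we get
$$\zeta_{i-1}^p-\zeta_i=\sum_{\gamma\in\Gamma_i}c_\gamma g^\gamma.$$
So the series $z_i=\zeta_i\circ h$ define an element of $S_j$.

The degree of $\zeta$ is $rj/p=r\theta+rb/p$, and $rb/p$ is an integer. Hence the leading term of $\zeta$ belongs to $\zeta_0$. The series $\xi=g^{-\theta}\zeta_0$ therefore lies in $\kb((1/x))$ and has degree $rb/p>0$. By (\ref{pluspart}),
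$$(f^{-\theta}z_0)_+=\xi_+\circ h$$
is a nonzero element of $Y_j\cap\kb[h]$.

3) Let $\gamma\in R$ have denominator at most $n$, and $|\gamma|<2$. The terms of $f^\gamma$ with exponent at least $-n$ have coefficients in $k$. There are $O(n)$ of them, and they are computed with $\tilde O(n)$ operations by Newton iteration and repeated squaring. This settles the groups $\F_p\cdot(f^{1/\ell})_+$, for which $\Phi=(1)$.

Fix $j\in J_f$, and note that $p\leq n$. Let $B$ be the least integer with $p^B\geq n^2$. All exponents of series in $E_i$ are multiples of $1/(p^d-1)$, so the nonzero ones have absolute value greater than $1/n$. Define an additive operator on $\Omega$ by
$$\Lambda\Big(\sum c_\nu x^\nu\Big)=\sum_{\nu\in pR}c_\nu^{1/p}x^{\nu/p}.$$
It maps $E_i$ into $E_{i-1}$, and it satisfies $\Lambda(\xi^p)=\xi$ and $\deg\Lambda\xi\leq(\deg\xi)/p$.

The equations (\ref{eqS}) hold separately for the positive, constant and negative parts. For the positive parts they give $(z_i)_+=\Lambda((w_{i+1})_+)+\Lambda((z_{i+1})_+)$. Iterate this $B$ times. By (\ref{degz}), the exponents of the remainder $\Lambda^B((z_{i+B})_+)$ lie strictly between $0$ and $1/n$. So the remainder vanishes, and
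\begin{equation}\label{pos}
(z_i)_+=\sum_{l=1}^{B}\Lambda^l\big((w_{i+l})_+\big).
\end{equation}
For any choice of the $w_i$, the equations for the negative parts have exactly one solution, namely
\begin{equation}\label{neg}
(z_i)_-=-\sum_{l\geq0}\big((w_{i-l})_-\big)^{p^l}.
\end{equation}

Let $Z_i\subset E_i$ be the $k$-span of the series $\Lambda^l((f^\gamma)_+)$, for $1\leq l\leq B$ and $\gamma\in\Gamma_{i+l}$, together with $1$ if $1\in E_i$. It has dimension at most $2B+1$, and the exponents of its elements lie in $[0,nj/p]$. We compute a basis of each $Z_i$. By (\ref{pos}), $(z_i)_{\geq0}\in\kb Z_i$.

Let $c$ be the vector formed by the $c_\gamma$ and by the coordinates of the $(z_i)_{\geq0}$ in these bases. By (\ref{neg}), passing to $c$ identifies $S_j$ with the group of solutions of
$$\big((z_{i-1})_{\geq0}\big)^p-(z_i)_{\geq0}=(w_i)_{\geq0},\qquad i\in\Z/d.$$
Comparing coefficients, we obtain a system $Ac^{(p)}=A'c$ over $k$. It has at most $d(2n+1)$ equations and at most $d(2B+3)=O(\log^2n)$ unknowns. Its group of solutions is finite by the proof of 1). So Lemma \ref{present}, 1) writes the solutions as $c=Cy$, with $y\in X(\Phi)$.

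Finally we express $(f^{-\theta}z_0)_+$ in terms of $y$. Both factors have degree less than $n$, so only their terms with exponent greater than $-n$ contribute. The summands of (\ref{neg}) with $l\geq B$ have degree less than $-n$. Hence $(f^{-\theta}z_0)_+$ is a linear combination of the entries of $c$ and of the powers $c_\gamma^{p^l}$, for $l<B$. The coefficients are polynomials in $k[x]$, which we can compute with $\tilde O(n)$ operations. By (\ref{sigma}), each $c_\gamma^{p^l}$ is a known $k$-linear form in $y$. Thus $Y_j=V\,X(\Phi)$ for a known matrix $V$, and Lemma \ref{present}, 2) gives a presentation.
\end{proof}

\section{Elimination on a fibre.}

\begin{parrafo}\label{fibre}
We call $\alpha\in\kb$ \emph{regular} if $f-f(\alpha)$ is squarefree. As $f$ has fewer than $n$ critical values, fewer than $n^2$ elements fail to be regular. Given a finite family of finite subgroups of $\cP$, we call $\alpha$ \emph{general} if it is regular, and good for every nonzero element of these groups. Goodness for $u$ depends only on the line $\F_pu$. If the groups contain $m$ lines in all, Lemma \ref{fewbad} shows that at most $n^2(1+m)$ elements fail to be general. For $\cY_f$ this is at most $n^2(1+n^2\log_2n)\leq n^5$.

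Let $(\Phi,V)$ be a presentation of size $\rho\geq1$ of a group $Y\subset\cP$. We regard $V$ as a row of $\rho$ polynomials. For a regular $\alpha$ set
$$F_\alpha=\frac{f(x)-f(\alpha)}{x-\alpha},\qquad \mu=V(x)-V(\alpha).$$
Let $M_\alpha$ be the square matrix over $k(\alpha)[x]/(F_\alpha)$ with rows $\mu,\sigma\mu,\dots,\sigma^{\rho-1}\mu$.

In our applications $\rho=(\log n)^{O(1)}$. Moreover $p$-th powers are needed only if $\rho\geq2$, and then $p\leq n$. Berkowitz's algorithm \cite{Be} computes a determinant with $\rho^{O(1)}$ ring operations and no division. So $M_\alpha$ and its leading principal minors are computed with $\tilde O(n)$ arithmetic operations in $k(\alpha)$.
\end{parrafo}

\begin{lemma}\label{moore}
Let $\alpha$ be regular and let $\beta$ be a root of $F_\alpha$. The kernel of $M_\alpha(\beta)$ is spanned over $\kb$ by those $y\in X(\Phi)$ for which $u=Vy$ satisfies $u(\beta)=u(\alpha)$. In particular:

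1) If $h$ is a right component of $f$ with $Y\cap\kb[h]\neq0$, then $\det M_\alpha$ is not a unit.

2) If $\alpha$ is general for $Y$ and $\det M_\alpha$ is not a unit, then $f$ is decomposable over $\kb$.
\end{lemma}

\begin{proof}
Choose an $\F_p$-basis $y_1,\dots,y_\rho$ of $X(\Phi)$ such that the nonzero elements among the $a_l=\mu(\beta)y_l$ are independent over $\F_p$. By (\ref{sigma}), $M_\alpha(\beta)y_l$ is the column with entries $a_l,a_l^p,\dots,a_l^{p^{\rho-1}}$. Moore's criterion says that $\det(a_l^{p^{i-1}})_{1\leq i,l\leq m}\neq0$ if and only if $a_1,\dots,a_m$ are independent over $\F_p$ (\cite{Go}, 1.3). So the nonzero columns are independent over $\kb$, which proves the first statement.

For 1), take a root $\beta\neq\alpha$ of $h-h(\alpha)$. It exists because $\alpha$ is regular, and every $u\in\kb[h]$ satisfies $u(\beta)=u(\alpha)$.

For 2), there are a root $\beta$ of $F_\alpha$ and a nonzero $u\in Y$ with $u(\beta)=u(\alpha)$. As $\beta\neq\alpha$, we get $\deg h_u\geq2$ from (\ref{good}).
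\end{proof}

\begin{theorem}\label{perfect}
Suppose that random elements can be drawn from a finite subset of $k$ with at least $2n^5$ elements.

1) With $\tilde O(n)$ operations one can test whether $f$ is decomposable over $\kb$. The answer ``indecomposable'' is always correct, and the probability of error is at most $1/2$.

2) There is a Las Vegas algorithm which finds a decomposition of $f$ over $k$, or proves that there is none. It uses an expected number of $\tilde O(n)$ operations and $O(1)$ factorizations of univariate polynomials of degree $n-1$ over $k$.
\end{theorem}

\begin{proof}
Compute presentations for $\cY_f$ and draw $\alpha$. It is general with probability at least $1/2$.

1) Answer ``indecomposable'' if $\alpha$ is regular and $\det M_\alpha$ is a unit for every $Y\in\cY_f$. Answer ``decomposable'' otherwise. The claim follows from Theorem \ref{roots} and Lemma \ref{moore}.

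2) Draw again until $\alpha$ is regular, and factor $F_\alpha$ over $k$. For each irreducible factor $G$ and each $Y\in\cY_f$ compute
$$K_G=\{y\in k^\rho\ :\ M_\alpha y\equiv0\bmod G\}.$$
The degrees of the factors add up to $n-1$, so this takes $\tilde O(n)$ operations. The space $\kb K_G$ is the intersection of the kernels of the $M_\alpha(\beta)$, for $G(\beta)=0$. Since $\kb^\rho=X(\Phi)\otimes_{\F_p}\kb$, Lemma \ref{moore} shows that it is spanned by
$$X_G=\{y\in X(\Phi)\ :\ (Vy)(\beta)=(Vy)(\alpha)\text{ for all roots }\beta\text{ of }G\}.$$
Suppose that $h\in k[x]$ is a right component. Then $X_G\neq0$ when $G$ divides $h-h(\alpha)$ and $Y\cap\kb[h]\neq0$. So if all the $K_G$ vanish, $f$ is indecomposable over $k$.

Otherwise fix $Y$ and $G$ with $K_G\neq0$. As $V$ is injective on $X_G$, some basis vector $y$ of $K_G$ gives a nonzero polynomial $u=Vy\in k[x]$. We claim that $\deg h_u\geq2$ if $\alpha$ is general.

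Let $\beta$ be a root of $G$. The curve $f(x)=f(t)$ is smooth at $(\beta,\alpha)$. So a single irreducible component $\mathcal C$ over $\kb$ passes through this point, and it is not the diagonal. Let $v\in VX_G$ be nonzero. By (\ref{good}) the curve $h_v(x)=h_v(t)$ contains the point. It is a union of components of $f(x)=f(t)$, so it contains $\mathcal C$. Thus $v(x)=v(t)$ on $\mathcal C$, and by linearity $u(x)=u(t)$ on $\mathcal C$. The two projections of $\mathcal C$ give distinct embeddings of $\kb(x)$ which agree on $\kb(u,f)$. This proves the claim.

Now compute the gcd in (\ref{good}) at a new random point, remove its constant term, and test whether the result is a right component. If it is not, start again. A round succeeds with probability at least $1/4$.
\end{proof}

If $k$ has fewer than $2n^5$ elements, part 1) still applies after passing to an extension of degree $O(\log n)$.

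\section{Complete decomposition over finite fields.}

Over a finite field the factorization in Theorem \ref{perfect}, 2) can be avoided. After Lemma \ref{descent} the unknown coefficients lie in $\F_p$, and a few gcds determine them.

\begin{theorem}\label{main}
There is a Las Vegas algorithm which, given any $f\in\F_q[x]$ of degree $n\geq2$, computes polynomials $f_1,\dots,f_m\in\F_q[x]$, of degree at least two and indecomposable over $\F_q$, such that
$$f=f_1\circ\cdots\circ f_m.$$
Its expected cost is $(n+\log q)(\log n)^{O(1)}$ operations in $\F_q$.
\end{theorem}

It suffices to find one decomposition or to prove that there is none, since a recursion on the two components makes fewer than $2\log_2n$ calls. We may divide $f$ by its leading coefficient. If $f'=0$, then $f=g\circ x^p$. This is a decomposition unless $n=p$, in which case $f$ is indecomposable. So the theorem is a consequence of the next proposition.

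\begin{proposition}\label{onestep}
Let $k=\F_q$ and let $f$ be as in \ref{setup}. There is a Las Vegas algorithm which finds a decomposition of $f$ over $k$, or proves that there is none, with an expected number of $(n+\log q)(\log n)^{O(1)}$ operations.
\end{proposition}

\begin{proof}
\emph{Step 1. Preparation.} Compute presentations for $\cY_f$. Replace each $Y_j$ by the group $Y_j^*$ of Lemma \ref{descent}, and keep the groups $\F_p\cdot(f^{1/\ell})_+$. This is within the bound, since a group $Y_j$ occurs only if $p\leq n$, and has size $\rho\leq2\log_pn$. Call the new family $\cY^*$.

Each member of $\cY^*$ is given by an $\F_p$-basis $u_1,\dots,u_N\in\cP\cap k[x]$, with $N=O(\log^3n)$. This is a presentation in which $\Phi$ is the identity. Apply Theorem \ref{roots}, 2), and Lemma \ref{descent} with $H=\cP\cap k[h]$. We find that for every right component $h\in k[x]$, some member of $\cY^*$ contains a nonzero element of $k[h]$.

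The group $Y_j^*$ has at most $p^{\rho^3}\leq n^{2\rho^2}$ elements. By \ref{fibre} we get an explicit bound $\Delta=2^{O(\log^3n)}$ for the number of elements that are not general for $\cY^*$. Construct an extension $k'$ of $k$, of degree $O(\log^3n)$, with at least $2\Delta$ elements. This takes an expected number of $(\log n)^{O(1)}\log q$ operations (\cite{GG}, 14.9). An arithmetic operation in $k'$ costs $(\log n)^{O(1)}$ operations in $k$.

\emph{Step 2. Elimination.} Draw $\alpha\in k'$ at random until it is regular. For each member of $\cY^*$ compute the leading principal minors $D_1,\dots,D_N$ of $M_\alpha$, and set $D_0=1$. If $D_N$ is a unit for every member, report that $f$ is indecomposable. This is correct by Step 1 and Lemma \ref{moore}, 1).

Otherwise fix a member for which $D_N$ is not a unit, and let $m$ be the least index such that $D_m$ is not a unit. Set $G=\gcd(D_m,F_\alpha)$ and $a_l=u_l-u_l(\alpha)$. Since $D_{m-1}$ is a unit, Cramer's rule gives the unique solution $c_1,\dots,c_{m-1}\in k'[x]/(G)$ of
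\begin{equation}\label{cramer}
\sum_{l<m}c_l\,a_l^{p^i}=a_m^{p^i},\qquad 0\leq i<m-1.
\end{equation}
Let $\beta$ be a root of $G$. By Moore's criterion, $a_1(\beta),\dots,a_{m-1}(\beta)$ are independent over $\F_p$, and $a_m(\beta)$ is an $\F_p$-linear combination of them. The coefficients of this combination solve (\ref{cramer}) at $\beta$. Hence
\begin{equation}\label{rel}
c_l(\beta)\in\F_p\quad\text{for all }l<m,\qquad a_m(\beta)=\sum_{l<m}c_l(\beta)\,a_l(\beta).
\end{equation}

\emph{Step 3. Splitting.} We shrink $G$ until every $c_l$ is constant, by the method of Cantor and Zassenhaus \cite{CZ}. Suppose that $c=c_l$ is not constant modulo $G$. Then $N\geq2$, so $p\leq n$. As $G$ is squarefree, $c$ takes two distinct values $e,e'\in\F_p$ at its roots.

If $p=2$, then $\gcd(G,c)$ is a proper nonconstant factor of $G$. If $p$ is odd, choose $\omega\in\F_p$ at random and compute
$$\gcd\big(G,\ (c+\omega)^{(p-1)/2}-1\big).$$
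This is a proper nonconstant factor whenever $(e+\omega)/(e'+\omega)$ is defined and is not a square. That happens for $(p-1)/2$ values of $\omega$, so with probability at least $1/3$.

When $G$ splits, replace it by the part of smaller degree. This can happen at most $\log_2n$ times, so the expected cost of the step is $\tilde O(n)$. At the end $G$ is still nonconstant, and all the $c_l$ lie in $\F_p$.

\emph{Step 4. The right component.} Set $u=u_m-\sum_{l<m}c_lu_l$. This is a nonzero element of our group, so $u\in k[x]$. By (\ref{rel}), $u(\beta)=u(\alpha)$ at the roots $\beta$ of $G$. Therefore
$$Q=\gcd\big(f-f(\alpha),\,u-u(\alpha)\big)$$
satisfies $2\leq\deg Q<n$. Test whether $h=Q-Q(0)$ lies in $k[x]$ and is a right component of $f$. If so, return the decomposition. If not, go back to Step 2.

Every output is correct. If $\alpha$ is general, then $h=h_u$ by (\ref{good}), and the test succeeds. So a round of Steps 2--4 ends the algorithm with probability at least $1/2$. Its expected cost is $\tilde O(n)$.
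\end{proof}

\begin{remark}\label{bits}
Suppose that $\F_q=\F_p(\zeta)$ is given by the minimal polynomial of $\zeta$. We compute $\zeta^{1/p}$ once, with $O(\log q)$ multiplications. Any further $p$-th root is then a modular composition over $\F_p$. By Kedlaya and Umans \cite{KU}, it costs $O((\log q)^{1+\varepsilon})$ bit operations for any fixed $\varepsilon>0$, as do the other operations. So the expected bit complexity in Theorem \ref{main} is
$$O\big((n+\log q)(\log q)^{1+\varepsilon}(\log n)^{O(1)}\big).$$
Over a fixed finite field this is $\tilde O(n)$, which is optimal up to logarithmic factors.
\end{remark}

\end{document}
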